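\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{case}{Case}
\newenvironment{statements}
  {\begin{enumerate}[label=\textup{(\arabic{theorem}.\arabic*)},leftmargin=*]}
  {\end{enumerate}}
\let\le\leqslant
\let\ge\geqslant

\title{Cubic graph drawings with few slopes on a linear grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study straight-line drawings, possibly with crossings, that use few slopes and fit on a small grid.
We prove that a single finite set of slopes suffices to draw every $n$-vertex graph of maximum degree $3$ on an $O(n)\times O(n)$ grid.
This answers a question of P\'alv\"olgyi, who asked for a grid of polynomial size.
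Both dimensions are optimal: for each fixed finite set of slopes, some cubic graphs need $\Omega(n)$ rows and $\Omega(n)$ columns.
We also prove that almost all $4$-regular graphs can be drawn with at most $7$ slopes.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{straight-line drawing} of a graph, the vertices are distinct points of the plane, and each edge is the segment between its ends.
Edges may cross, but an edge may not contain any vertex other than its ends.
Two edges have the same \emph{slope} if they are parallel.
Wade and Chu \cite{WC} defined the \emph{slope number} of a graph as the least number of slopes in such a drawing.
A \emph{grid drawing} is a straight-line drawing whose vertices have integer coordinates.

Bar\'at, Matou\v{s}ek and Wood \cite{BMW} and Pach and P\'alv\"olgyi \cite{PP} showed by counting that the slope number is unbounded on graphs of maximum degree $5$; see also Dujmovi\'c, Suderman and Wood \cite{DSW}.
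For maximum degree $3$ it is bounded.
Keszegh, Pach, P\'alv\"olgyi and T\'oth \cite{KPPT} drew cubic graphs with five slopes, Mukkamala and Szegedy \cite{MS} drew the connected ones with four, and Mukkamala and P\'alv\"olgyi \cite{MP} drew all of them with the horizontal, the vertical and the two diagonal slopes.
Maximum degree $4$ is the one undecided case.

These constructions come with no polynomial bound on the coordinates.
P\'alv\"olgyi \cite[Question~7.11]{Pal} asked whether all cubic graphs can be drawn with a bounded number of slopes on a grid of polynomial size.
Either requirement can be met alone: when the slopes are not restricted, graphs of bounded chromatic number have grid drawings of linear area, as proved by Wood \cite{Wood}.
The conflict between slopes and area has recently been studied for planar drawings with bends by Bekos, Katsanou, Kindermann and Pavlidi \cite{BKKP}.
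We answer P\'alv\"olgyi's question with a grid of optimal size.

\begin{mainthm}
There are constants $K$ and $c$ such that every graph with $n$ vertices and maximum degree at most $3$ has a straight-line drawing on the grid $\{0,\ldots,cn\}^2$ in which each edge is horizontal or parallel to a vector $(j,1)$ with $j\in\{-K,\ldots,K\}$.
\end{mainthm}

No fixed finite set of slopes allows a grid with $o(n)$ rows or $o(n)$ columns.
To see this, take a cubic graph in which every partition of the vertices into two halves is crossed by $\Omega(n)$ edges.
Random cubic graphs have this property \cite{Bol}.
Given a grid drawing on $H$ rows, sort the vertices lexicographically and split them into halves.
All edges between the halves meet one column, namely that of the last vertex of the first half.
At most $3H$ of them have an end in this column.
Any other one, with primitive direction $(a,b)$ where $a\ge1$, crosses the column at a height in $\frac1a\mathbb Z$.
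Parallel edges cannot share an interior point, so at most $aH$ of these edges have this direction.
Summing over the slopes gives $H=\Omega(n)$.
The argument for columns is symmetric.

Our second result concerns degree $4$.

\begin{theorem}\label{thm:four}
Let $G$ be a $4$-regular graph on $n$ vertices that is the union of two Hamiltonian cycles.
Suppose that every set of at least $2$ and at most $n-2$ vertices is left by more than four edges.
Then $G$ has slope number at most $7$.
In particular, the proportion of labeled $4$-regular graphs on $n$ vertices with slope number at most $7$ tends to $1$ as $n\to\infty$.
\end{theorem}

Thus the counting argument for degree $5$ cannot be repeated on the class of all $4$-regular graphs.
Theorem~\ref{thm:four} does not decide whether the slope number is bounded on that whole class.

The proof of the Main Theorem has some resemblance to a construction that Knauer, Micek and Walczak \cite{KMW} used for outerplanar graphs.
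They cut the graph into \emph{bubbles} and draw the \emph{root-path} of each bubble as one segment.
The roots can then be placed along that segment as the slopes of their other edges require, and \emph{bounding regions} keep the parts of the drawing apart.
We keep these three names, and our set of slopes has the same form as theirs.
Their recursion depends on outerplanarity, whereas we use the freedom of the roots in another way.
We begin with a degenerate drawing on boundedly many points, in which every bubble has a straight root-path of length two.
We then show that any edge can be moved parallel to itself while only boundedly many vertices move, because the motion stops at a root sliding along its root-path.
A combination of these motions removes all degeneracies.

Motions that preserve slopes are the parallel redrawings of rigidity theory \cite{Whi}.
Modeling a drawing on a drawing of a small quotient graph is a method of \cite{DSW}.
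The proof of Theorem~\ref{thm:four} orders the vertices horizontally along one path and vertically along another, as Brass et al.\ \cite{Brass} did for simultaneous embeddings.
Our constants $K$ and $c$ are enormous, and we do not know whether four slopes suffice on a polynomial grid.

\section{Basic definitions}

Fix $L=18000$.
A \emph{constant} is a number that does not depend on the graph.

We begin with some reductions.
Take two copies of the given graph and join the two copies of each vertex of degree less than $3$.
After at most three such steps we have a cubic supergraph with at most $8n$ vertices.
Its components can be drawn side by side.
A component with fewer than $L$ vertices can be drawn on the points $(i,i^2)$ with $0<i<L$, which determine a fixed finite set of slopes.
Finally, multiplying all $x$-coordinates by a suitable integer turns any finite set of rational slopes into a set of the form required in the Main Theorem.

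From now until the end of Section~\ref{sec:drawing}, $G$ is therefore a connected cubic graph with $n\ge L$ vertices.
We need to draw it on an $O(n)\times O(n)$ grid with slopes from a finite set that does not depend on $G$.
The distance between vertices is measured in $G$ unless stated otherwise.
Fewer than $2^{r+2}$ vertices lie within distance $r$ of a given vertex, and at most $10$ lie within distance $2$.

Orient a spanning tree of $G$ away from one of its leaves, so that each vertex has at most two children.
While at least $L$ vertices remain, cut off a minimal set of at least $L$ vertices that consists of a vertex and all its remaining descendants.
Such a set has at most $2L-1$ vertices.
If some vertices are left at the end, add them to the set cut off last, to which they are adjacent in the tree.
We obtain a partition of $V(G)$ into \emph{bubbles}.
Each bubble has between $L$ and $3L$ vertices and is spanned by a subtree of the spanning tree.
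The edges of these subtrees are the \emph{inner edges}.
They form a forest.

An \emph{arc} is an ordered pair $(a,z)$ of adjacent vertices, and $z$ is its \emph{head}.
The arc is \emph{admissible} if $az$ is not an inner edge and the two neighbors of $z$ other than $a$ are non-adjacent.
A \emph{link} from a bubble $B$ to the arc $(a,z)$ is a path of length at most $3$ from a vertex of $B$ to $a$ such that
\begin{itemize}
\item the path does not use the edge $az$,
\item the vertices of the path and $z$ are pairwise at distance at most $2$.
\end{itemize}

We use the following theorem of Haxell \cite{Hax}.
If the vertices of a graph of maximum degree at most $d$ are partitioned into classes of size at least $2d$, then some independent set contains a vertex from every class.

\begin{lemma}\label{lem:roots}
One can choose for every bubble $B$ an admissible arc and a link from $B$ to it, so that the heads of the arcs chosen for distinct bubbles are at distance at least $3$.
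\end{lemma}

\begin{proof}
We first show that each bubble $B$ has links to at least $600$ admissible arcs.
There are $3|B|-2(|B|-1)>L$ arcs $(b,w)$ such that $b\in B$ and $bw$ is not inner.
To each of them we assign an admissible arc with a link starting at $b$.

If $(b,w)$ is admissible, we take this arc and the one-vertex path $b$.
Otherwise, $w$ lies in a triangle $T$ that avoids $b$.
Some edge $xy$ of $T$ is not inner.
Let $t$ be the third vertex of $T$.
If $(x,y)$ is not admissible, then the neighbor of $y$ outside $T$ is adjacent to $t$.
If $(y,x)$ is not admissible, then the same holds for the neighbor of $x$ outside $T$.
Since $t$ has only one neighbor outside $T$, both cannot happen unless $G=K_4$.
So one of the two arcs is admissible.
A link to it goes from $b$ to $w$ and continues within $T$, avoiding the edge $xy$.

The head of the assigned arc is within distance $2$ of $b$, so each arc is assigned at most $10\cdot3$ times.
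This gives at least $L/30=600$ distinct arcs.

Now form an auxiliary graph whose vertices are the pairs consisting of a bubble and an admissible arc to which it has a link.
Two pairs are adjacent if their bubbles differ and their heads are at distance at most $2$.
There are at most $10$ vertices within distance $2$ of a given head, each of them is the head of $3$ arcs, and at most $10$ bubbles have a link to any one arc.
Hence the auxiliary graph has maximum degree at most $300$.
Apply Haxell's theorem with one class for each bubble.
\end{proof}

Fix the choices given by Lemma~\ref{lem:roots}.
If $(a,z)$ is the arc chosen for $B$, then we call $z$ the \emph{root}, $a$ the \emph{anchor}, and $az$ the \emph{stem} of $B$.
The other two edges at $z$ form the \emph{root-path} of $B$.
Its ends are non-adjacent.
Since roots are at distance at least $3$, the root-paths are pairwise disjoint, and no neighbor of a root is a root.
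No stem is an inner edge.
Also, no chosen link contains a stem: it avoids its own stem by definition, and all its vertices are within distance $2$ of its own root.

For an edge $e$, let $G_e$ be obtained from $G$ by deleting $e$ and all stems.

\begin{lemma}\label{lem:escape}
Let $u$ be an end of an edge $e$, and let $X$ be the component of $G_e$ containing $u$.
Then one of the following holds.
\begin{statements}
\item\label{it:path}
There is a path of length at most $46L$ in $X$ from $u$ to the anchor of a stem other than $e$.
\item\label{it:closed}
The component $X$ has at most $42L$ vertices and contains no anchor of a stem other than $e$.
\end{statements}
\end{lemma}

\begin{proof}
This is clear if $X$ has at most $42L$ vertices, so suppose it has more.
At most $14$ vertices are within distance $2$ of an end of $e$, and the bubbles containing them cover at most $42L$ vertices.
Hence some path of length at most $42L$ in $X$ leads from $u$ to a bubble $B$ that contains none of these $14$ vertices.
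All vertices of the link and the stem of $B$ are within distance $2$ of $B$.
So $e$ is not an inner edge of $B$, not an edge of its link, and not its stem.
We can therefore continue in $G_e$ along the inner edges of $B$ and then along its link.
We reach the anchor of $B$ after at most $42L+3L+3\le46L$ steps.
\end{proof}

\section{The sketch and its shifts}

Let $D=47L$ and $k=2^{D+5}$.
Color the vertices of $G$ greedily with $1,\ldots,k$ so that any two vertices at distance at most $D+3$ have different colors.
Let $\mathbf e_1,\ldots,\mathbf e_k$ be the standard basis of $\mathbb R^k$.
Associate with each vertex $v$ a vector $\mathbf b_v$ as follows.
If $v$ is not a root and has color $i$, then $\mathbf b_v=\mathbf e_i$.
If $v$ is a root and the ends of its root-path have colors $i$ and $j$, then $\mathbf b_v=\frac12(\mathbf e_i+\mathbf e_j)$.

Fix, independently of $G$, a linear map $\pi\colon\mathbb R^k\to\mathbb R^2$ whose matrix has even integer entries and which sends every linearly independent triple of vectors of the forms $\mathbf e_i$ and $\frac12(\mathbf e_i+\mathbf e_j)$ to three non-collinear points.
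Such a map exists, because each of the finitely many triples only requires a non-zero polynomial in the entries not to vanish.

The \emph{sketch} of $G$ is the map $p\colon V(G)\to\mathbb Z^2$ given by $p(v)=\pi(\mathbf b_v)$.
It takes its values in a fixed finite set, so it is far from injective when $n$ is large.
Each root lies at the midpoint of the ends of its root-path, and these ends are distinct points.

A pair $(w,e)$, where $w$ is a vertex and $e$ is an edge not incident with $w$, is \emph{near} if $w$ is within distance $D$ of an end of $e$.
Otherwise it is \emph{far}.

\begin{lemma}\label{lem:sketch}
The sketch has the following properties.
\begin{statements}
\item\label{it:parallel}
Adjacent vertices are mapped to distinct points.
Two edges with a common end are mapped to parallel segments if and only if they form a root-path.
\item\label{it:near}
There is a constant $\delta\in(0,1]$ such that for every near pair $(w,uv)$, the point $p(w)$ is at Euclidean distance at least $\delta$ from the segment $p(u)p(v)$.
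\end{statements}
\end{lemma}

\begin{proof}
Consider three distinct vertices with pairwise distances at most $D+1$.
We claim that their images are not collinear unless they are the vertices of a root-path.
Their vectors are formed from the colors of non-root vertices with pairwise distances at most $D+3$, and distinct vertices among these have distinct colors.
Suppose the three vectors are linearly dependent.
Some root $z$ must have a non-zero coefficient in the dependence, because distinct basis vectors are independent.
Both non-zero coordinates of $\mathbf b_z$ must be canceled.
As root-paths are disjoint, only the ends of the root-path of $z$ can cancel them.
The claim follows from the choice of $\pi$.

The three vertices of a root-path have distinct images, and they span no edges besides those of the root-path.
Together with the claim, this gives \ref{it:parallel}.

Let $(w,uv)$ be near.
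If $p(u),p(v),p(w)$ are collinear, then $u,v,w$ are the vertices of a root-path.
Since $uv$ is an edge, $w$ is an end of this path, so $p(w)$ lies outside the segment $p(u)p(v)$.
Thus the distance in \ref{it:near} is always positive.
It takes only finitely many values over all graphs $G$.
\end{proof}

For each edge $f=xy$, let $\nu_f$ be one of the two vectors obtained by rotating $p(x)-p(y)$ through a right angle.
A \emph{shift} is a map $m\colon V(G)\to\mathbb R^2$ such that
\[
\nu_f\cdot m(x)=\nu_f\cdot m(y)\quad\text{for every edge $f=xy$.}
\]
Adding a shift to the sketch moves the line of each edge parallel to itself.
Shifts form a vector space, and $p$ is one of them.
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:shift}
There is a constant $C$ such that for every edge $e=uv$ there is a shift $m_e\colon V(G)\to\mathbb Z^2$ with the following properties.
\begin{statements}
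\item\label{it:moves}
$\nu_e\cdot m_e(u)\ne0$.
\item\label{it:local}
$m_e(w)=0$ whenever $w$ is at distance more than $D$ from both $u$ and $v$.
\item\label{it:small}
$\lVert m_e(w)\rVert\le C$ for every vertex $w$.
\end{statements}
\end{lemma}

\begin{proof}
We describe a shift by the amounts by which it moves the edges.
For a vertex $x$ with edges $f,g,h$, put
\[
\gamma_{x,f}=\det(\nu_g,\nu_h),\qquad
\gamma_{x,g}=\det(\nu_h,\nu_f),\qquad
\gamma_{x,h}=\det(\nu_f,\nu_g).
\]
Then
\begin{equation}\label{eq:relation}
\sum_{f\ni x}\gamma_{x,f}\,\nu_f=0.
\end{equation}
By \ref{it:parallel}, we have $\gamma_{x,f}=0$ if and only if $x$ is a root and $f$ is its stem.
In particular, the three vectors $\nu_f$ at $x$ span the plane, and \eqref{eq:relation} is their only linear relation up to a scalar.

For $t\colon E(G)\to\mathbb Q$, define the \emph{defect} of $t$ at $x$ by
\[
\partial t(x)=\sum_{f\ni x}\gamma_{x,f}\,t(f).
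\]
The three equations $\nu_f\cdot m(x)=t(f)$, for $f\ni x$, have a solution $m(x)$ exactly when $\partial t(x)=0$, and the solution is then unique.
So a function $t$ with no defect at any vertex determines a shift $m$.
Moreover, $m(x)=0$ whenever $t$ vanishes on the three edges at $x$.

Let $\chi$ be equal to $1$ on $e$ and to $0$ on all other edges.
Its only possible defects are $\gamma_{u,e}$ at $u$ and $\gamma_{v,e}$ at $v$.
We cancel them without changing the value on $e$.
Apply Lemma~\ref{lem:escape} to $u$, and construct a function $s_u$ with $s_u(e)=0$ as follows.

\begin{case}
\textit{Statement \ref{it:path} holds.}

Let $x_0\ldots x_r$ be the path, where $x_0=u$ and $x_r$ is the anchor of a stem $x_rz\ne e$.
Start with the function that is $1$ on this stem and $0$ elsewhere.
It has a non-zero defect at $x_r$, which is not a root.
It has no defect at $z$; geometrically, the root $z$ slides along its root-path.

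For $i=r,\ldots,1$, choose the value on $x_{i-1}x_i$ that cancels the defect at $x_i$.
This edge is not a stem, so its coefficients $\gamma$ at both ends are non-zero.
Hence the choice is possible and leaves a non-zero defect at $x_{i-1}$.
In the end, $u$ is the only vertex with a non-zero defect.
Let $s_u$ be the multiple of this function whose defect at $u$ is $-\gamma_{u,e}$.
\end{case}

\begin{case}
\textit{Statement \ref{it:closed} holds.}

Here we translate the whole component $X$.
Let $d=\nu_e/\lVert\nu_e\rVert^2$, so that $\nu_e\cdot d=1$.
Put $s_u(f)=\nu_f\cdot d$ for the edges $f$ of $X$, and $s_u(f)=0$ for all other edges.
There is no defect outside $X$.

Let $x$ be a vertex of $X$.
An edge at $x$ that does not belong to $X$ is either $e$ or a stem with root $x$, and in the latter case its coefficient at $x$ is zero.
By \eqref{eq:relation}, the defect of $s_u$ at $x$ is $-\gamma_{x,e}$ if $x$ is an end of $e$, and $0$ otherwise.

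If $v\in X$, then $t=\chi+s_u$ has no defect, and we use this function $t$.
If $v\notin X$, then $s_u$ has defect $-\gamma_{u,e}$ at $u$ and no defect elsewhere, as in Case~1.
\end{case}

Construct $s_v$ in the same way.
Unless $t$ has already been found in Case~2, put $t=\chi+s_u+s_v$.
Then $t$ has no defect and $t(e)=1$.
Every edge on which $t$ is non-zero has both ends within distance $46L+1\le D$ of $u$ or $v$.
The shift determined by $t$ thus satisfies \ref{it:moves} and \ref{it:local}.

Each value of this shift is obtained by a bounded number of arithmetic operations from the vectors $\nu_f$, which belong to a fixed finite set of integer vectors.
So the values belong to a finite set of rational vectors that does not depend on $G$ or $e$.
Multiplying by a common denominator gives an integer shift $m_e$ that also satisfies \ref{it:small}.
\end{proof}

\section{The drawing}\label{sec:drawing}

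Let $A=2^{D+4}$.
By \ref{it:local}, each shift $m_f$ is non-zero at no more than $A$ vertices, and at each vertex no more than $A$ of these shifts are non-zero.
Put
\[
N=5An,\qquad R=ACN,\qquad M=\lfloor 2R/\delta\rfloor+1.
\]
All three numbers are $O(n)$.
We place each vertex $v$ at the grid point
\[
P(v)=Mp(v)+\sum_{f\in E(G)}\alpha_f\,m_f(v),
\]
where the coefficients $\alpha_f\in\{0,\ldots,N\}$ are still to be chosen.
The \emph{bounding region} of $v$ is the closed disc of radius $R$ around $Mp(v)$.
By \ref{it:small}, it contains $P(v)$ for every choice of the coefficients.
The bounding regions take care of near pairs, and the coefficients take care of far pairs.

\begin{lemma}\label{lem:final}
\leavevmode
\begin{statements}
\item\label{it:slopes}
For every choice of the coefficients and every edge $uv$, the vector $P(u)-P(v)$ is non-zero and parallel to $p(u)-p(v)$.
\item\label{it:nearok}
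For every choice of the coefficients and every near pair $(w,uv)$, the point $P(w)$ is not on the segment $P(u)P(v)$.
\item\label{it:farok}
For some choice of the coefficients, the same holds for every far pair.
\end{statements}
\end{lemma}

\begin{proof}
The map $P$ is a linear combination of shifts, so $P(u)-P(v)$ is a multiple of $p(u)-p(v)$.
Since $p(u)$ and $p(v)$ are distinct integer points and $M>2R$, the bounding regions of $u$ and $v$ are disjoint.
This proves \ref{it:slopes}.

Every point of the segment $P(u)P(v)$ is within $R$ of the segment joining $Mp(u)$ and $Mp(v)$.
By \ref{it:near}, the distance from $P(w)$ to the segment $P(u)P(v)$ is at least $M\delta-2R>0$.
This proves \ref{it:nearok}.

For a far pair $(w,e)$ with $e=uv$, consider
\[
\varphi_{w,e}=\nu_e\cdot\bigl(P(w)-P(u)\bigr).
\]
If $\varphi_{w,e}\ne0$, then $P(w)$ is not on the line through $P(u)$ and $P(v)$.
The expression $\varphi_{w,e}$ is an affine function of the coefficients.
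It is not constant: by \ref{it:local} and \ref{it:moves}, the variable $\alpha_e$ occurs in it with the factor $-\nu_e\cdot m_e(u)\ne0$.

A variable $\alpha_f$ occurs in $\varphi_{w,e}$ only if $m_f$ is non-zero at $w$ or at an end of $e$.
Hence it occurs in at most $A\cdot\frac32n+3A\cdot n\le N$ of these functions.
Choose the coefficients one at a time, in any fixed order.
When $\alpha_f$ is chosen, each function in which it is the last variable to occur vanishes for at most one value of $\alpha_f$.
Of the $N+1$ available values, at least one makes all these functions non-zero.
This proves \ref{it:farok}.
\end{proof}

To finish the proof of the Main Theorem, choose the coefficients as in \ref{it:farok}.
No edge then contains a vertex other than its ends.
This also makes $P$ injective: if $P(w)=P(w')$ with $w\ne w'$, then $P(w)$ would lie on an edge at $w'$ that is not incident with $w$.
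By \ref{it:slopes}, all slopes occur in the sketch, so they belong to a fixed finite set.
Since $p$ is bounded and $M,R=O(n)$, a translate of the drawing lies on an $O(n)\times O(n)$ grid.

\section{Degree four}

In this section, we again choose the positions of the vertices along prescribed paths so as to meet the slope constraints.
Now the paths are Hamiltonian, and they are monotone instead of straight.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Delete a vertex $z$.
The two Hamiltonian cycles become edge-disjoint Hamiltonian paths $Q_1$ and $Q_2$ of $G'=G-z$.
For an edge $e$ of one of these paths, let $I(e)$ be the edge set of the subpath of the other one that joins the ends of $e$.
As $G$ is simple, $|I(e)|\ge2$.
Let $W$ be the matrix indexed by $E(G')$ with $W_{ef}=1$ if $f\in I(e)$ and $W_{ef}=0$ otherwise.

We claim that $W$ is irreducible.
Let $F$ be a non-empty set of edges such that $I(e)\subseteq F$ for all $e\in F$.
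The ends of each edge in $F\cap E(Q_1)$ are connected in $F\cap E(Q_2)$, and vice versa.
So these two forests have the same components as vertex sets.
A component $U$ with $|U|\ge2$ spans $|U|-1$ edges of each forest.
Hence at most $4|U|-4(|U|-1)=4$ edges of $G$ leave $U$.
By assumption, $|U|=n-1$, and therefore $F=E(G')$.
This proves the claim.

By the Perron--Frobenius theorem, there are positive numbers $\lambda_e$ and $\rho$ such that
\begin{equation}\label{eq:pf}
\sum_{f\in I(e)}\lambda_f=\rho\lambda_e\quad\text{for all $e\in E(G')$.}
\end{equation}
Taking $e$ with the least $\lambda_e$ shows that $\rho\ge2$.
Give each edge $e$ the length $\lambda_e$.
Let the $x$-coordinate of a vertex be its distance from the start of $Q_1$ along $Q_1$, and let its $y$-coordinate be its distance from the start of $Q_2$ along $Q_2$.
The vertices get distinct points.
Each edge joins two vertices that are consecutive in the order of $x$-coordinates or in the order of $y$-coordinates, so it contains no other vertex.
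By \eqref{eq:pf}, the edges of $Q_1$ have slopes $\pm\rho$, and the edges of $Q_2$ have slopes $\pm1/\rho$.

It remains to place $z$.
The last vertex $t$ of $Q_2$ is a neighbor of $z$ and is the unique highest vertex.
Of the four lines through $t$ with slopes $\pm\rho$ and $\pm1/\rho$, at least one contains none of the other three neighbors of $z$.
Put $z$ on this line, above $t$.
Then $z$ lies on no edge of $G'$, and the edge $zt$ contains no other vertex.
For all but finitely many positions of $z$, the remaining three edges at $z$ contain no other vertex either.
They add at most three slopes, so there are at most $7$ in total.

For the last assertion, let $G$ be a uniformly random labeled $4$-regular graph on $n$ vertices.
Each of the following holds with probability tending to $1$.
\begin{itemize}
\item The graph $G$ is the union of two Hamiltonian cycles (Kim and Wormald \cite{KW}).
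\item For a constant $\eta>0$, every set $U$ of at most $n/2$ vertices is left by at least $\eta|U|$ edges (Bollob\'as \cite{Bol}).
\item No subgraph on at most $4/\eta$ vertices has more edges than vertices.
This holds for any fixed bound on the number of vertices; see \cite{Wor}.
\end{itemize}
Suppose that a set $U$ with $2\le|U|\le n/2$ is left by at most four edges.
Then $|U|\le4/\eta$, and $U$ spans at least $2|U|-2$ edges.
Since $G$ is simple, $|U|\ge3$, and so $2|U|-2>|U|$.
This contradicts the third property.
Thus $G$ satisfies the assumptions of the theorem with probability tending to $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMW}
J.~Bar\'at, J.~Matou\v{s}ek, and D.~R. Wood.
Bounded-degree graphs have arbitrarily large geometric thickness.
\emph{Electron. J. Combin.}, 13:R3, 2006.

\bibitem{BKKP}
M.~A. Bekos, E.~Katsanou, P.~Kindermann, and M.~E. Pavlidi.
How many slopes does polynomial area cost?
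arXiv:2605.31098, 2026.

\bibitem{Bol}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
\emph{European J. Combin.}, 9:241--244, 1988.

\bibitem{Brass}
P.~Brass, E.~Cenek, C.~A. Duncan, A.~Efrat, C.~Erten, D.~P. Ismailescu, S.~G. Kobourov, A.~Lubiw, and J.~S.~B. Mitchell.
On simultaneous planar graph embeddings.
\emph{Comput. Geom.}, 36:117--130, 2007.

\bibitem{DSW}
V.~Dujmovi\'c, M.~Suderman, and D.~R. Wood.
Graph drawings with few slopes.
\emph{Comput. Geom.}, 38:181--193, 2007.

\bibitem{Hax}
P.~E. Haxell.
A note on vertex list colouring.
\emph{Combin. Probab. Comput.}, 10:345--347, 2001.

\bibitem{KPPT}
B.~Keszegh, J.~Pach, D.~P\'alv\"olgyi, and G.~T\'oth.
Drawing cubic graphs with at most five slopes.
\emph{Comput. Geom.}, 40:138--147, 2008.

\bibitem{KW}
J.~H. Kim and N.~C. Wormald.
Random matchings which induce Hamilton cycles, and Hamilton decompositions of random regular graphs.
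\emph{J. Combin. Theory Ser. B}, 81:20--44, 2001.

\bibitem{KMW}
K.~Knauer, P.~Micek, and B.~Walczak.
Outerplanar graph drawings with few slopes.
\emph{Comput. Geom.}, 47:614--624, 2014.

\bibitem{MP}
P.~Mukkamala and D.~P\'alv\"olgyi.
Drawing cubic graphs with the four basic slopes.
In \emph{Graph Drawing (GD 2011)}, volume 7034 of \emph{Lecture Notes Comput. Sci.}, pages 254--265. Springer, 2012.

\bibitem{MS}
P.~Mukkamala and M.~Szegedy.
Geometric representation of cubic graphs with four directions.
\emph{Comput. Geom.}, 42:842--851, 2009.

\bibitem{PP}
J.~Pach and D.~P\'alv\"olgyi.
Bounded-degree graphs can have arbitrarily large slope numbers.
\emph{Electron. J. Combin.}, 13:N1, 2006.

\bibitem{Pal}
D.~P\'alv\"olgyi.
\emph{Decomposition of Geometric Set Systems and Graphs}.
PhD thesis, EPFL, 2010. arXiv:1009.4641.

\bibitem{WC}
G.~A. Wade and J.-H. Chu.
Drawability of complete graphs using a minimal slope set.
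\emph{Comput. J.}, 37:139--142, 1994.

\bibitem{Whi}
W.~Whiteley.
Some matroids from discrete applied geometry.
In \emph{Matroid Theory}, volume 197 of \emph{Contemp. Math.}, pages 171--311. Amer. Math. Soc., 1996.

\bibitem{Wood}
D.~R. Wood.
Grid drawings of $k$-colourable graphs.
\emph{Comput. Geom.}, 30:25--28, 2005.

\bibitem{Wor}
N.~C. Wormald.
Models of random regular graphs.
In \emph{Surveys in Combinatorics, 1999}, pages 239--298. Cambridge Univ. Press, 1999.

\end{thebibliography}

\end{document}
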